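\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.8in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\def\qed{\mbox{\rule[0pt]{1.3ex}{1.3ex}}}

\begin{document}
\title{Transformation models with interval censoring: validity of the observed information and efficiency without separated visits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies nonparametric maximum likelihood inference for the regression coefficients in proportional hazards, proportional odds and other linear transformation models with interval censored event times. We prove that the ordinary observed information, computed after removing the baseline jumps estimated as zero, converges to the efficient information. No step size, sieve or resampling is involved, and the proof uses no rate of convergence for the baseline. We also prove, under Lipschitz conditions on the visit process, that the estimated coefficients are asymptotically normal and efficient when consecutive visits can be arbitrarily close. Together these results justify Finkelstein's standard errors and score test, including for Poisson visits whose rate depends on the covariates.
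\end{abstract}

\section{Introduction}
Maximum likelihood with an unspecified baseline is a standard method of regression for interval censored survival times. Its main references include Finkelstein (1986), Huang (1996), Huang and Wellner (1997), Sun (2006) and Zeng, Mao and Lin (2016). Our subject is inference for the regression coefficients from this fit.

Two questions about the method have, to our knowledge, remained open: (i) whether the observed information matrix gives correct standard errors; and (ii) whether the estimator is efficient when there is no minimum gap between visits.

Question (i) goes back to Finkelstein (1986), who derived standard errors and a score test by treating the jumps of the baseline as ordinary parameters. The number of jumps grows with the sample size, many are estimated on the boundary, and the baseline typically converges at about the cube root rate. The practical remedy is to discard the zero jumps and invert the remaining Hessian (Gentleman and Geyer, 1994; Fay, 1996; Fay and Shaw, 2010). The retained parameters are then chosen by the data, so parametric theory still does not apply.

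The available justifications concern other procedures. Murphy and van der Vaart (1999, 2000) use second differences of the profile likelihood, which require a step size and repeated fitting; Zeng et al.\ (2016) adopt this method. Huang, Zhang and Hua (2012) treat sieves with prescribed knots. Ma et al.\ (2019) remove the rows and columns of active constraints for a hazard basis of fixed dimension. Wu and Halabi (2026) work with a likelihood ratio test.

For question (ii), the efficiency theorems of Huang and Wellner (1997), Zhang, Hua and Huang (2010) and Zeng et al.\ (2016) assume that consecutive visits are a fixed distance apart or more. This excludes Poisson visits, and even two independent uniform visits. Without the assumption the scores are unbounded and the information operator has a singular kernel. Geskus and Groeneboom (1999) overcame this for smooth functionals in the model with two visits and no covariates.

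We answer both questions affirmatively for time-fixed covariates. We first show that the fitted baseline has $o_p(n)$ jumps under every visit process with finitely many expected visits. We then write the observed information as the minimum energy of an electrical network, and use this form to prove its consistency. Finally we prove efficiency without separation, through a H\"older estimate for the singular information equation.

Section \ref{sec:ml} describes the model and Section \ref{sec:info} the information matrix. The results are stated in Section \ref{sec:asymp} and applied to particular visit processes in Section \ref{sec:ex}. Section \ref{sec:conc} concludes, and the Appendices contain the proofs.

\section{Maximum likelihood formulation}\label{sec:ml}
Let $T$ be an event time and $Z\in\R^d$ a covariate vector. The model is
\[
 P(T\le t\mid Z)=G\{H_0(t)+\beta_0^TZ\},
\]
where $G$ is a known distribution function with density $g$, and $H_0$ is an unknown increasing function. The choice $G(x)=1-\exp(-e^x)$ gives proportional hazards, and the logistic $G$ gives proportional odds.

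A subject has $K\ge0$ visits, at times $U_1<\dots<U_K$. With $U_0=0$ and $U_{K+1}=\infty$, we call the intervals $(U_j,U_{j+1}]$ cells. We observe $Z$ and the cell $(L,R]$ containing $T$, for $n$ independent subjects. Put $\gamma=\log g$. The following assumptions hold throughout.
\begin{enumerate}
\item[A1.] The function $\gamma$ is twice continuously differentiable on $\R$ and $\gamma''<0$. For every $C$, the function $\Gamma_C(x)=\sup_{|s|\le C}(|\gamma'|+|\gamma''|)(x+s)$ satisfies $\int\Gamma_C^6\,g<\infty$.
\item[A2.] $Z$ is bounded. $H_0$ is finite and strictly increasing on a set containing the visit times.
\item[A3.] The visit process is independent of $T$ given $Z$, and $EK<\infty$.
\end{enumerate}
A1 holds for the proportional hazards, proportional odds, generalized odds-rate and probit models.

With $\ell(l,r)=\log\{G(r)-G(l)\}$, the log-likelihood is
\[
 \ell_n(\beta,H)=\sum_{i=1}^n\ell\{H(L_i)+\beta^TZ_i,\ H(R_i)+\beta^TZ_i\}.
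\]
Here $H$ is nondecreasing with values in $[-\infty,\infty]$, $H(0)=-\infty$ and $H(\infty)=\infty$. For fixed $\beta$, let $\wh H_\beta$ be a maximizer. Write $pl_n(\beta)=\ell_n(\beta,\wh H_\beta)$, let $D_n(\beta)$ be the gradient of $pl_n$, and let $\wh\beta$ maximize $pl_n$.

\section{Estimation of the information matrix}\label{sec:info}
By endpoints we mean the $L_i$ and $R_i$ that are visit times. Call an endpoint inner if it lies in $[\min_iR_i,\max_iL_i]$. The values of $\wh H_\beta$ at the endpoints are unique, and they are finite exactly at the inner ones (Appendix \ref{appA}).

Group the inner endpoints into blocks on which $\wh H_\beta$ is constant. Let $N_n(\beta)$ be the number of blocks and $\wh\alpha$ the vector of their strictly increasing values. Keeping the blocks fixed makes $\ell_n$ a smooth function of $(\beta,\alpha)$. No remaining constraint is active, so
\begin{equation}\label{kkt}
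 \partial\ell_n/\partial\alpha=0\quad\text{at }(\beta,\wh\alpha).
\end{equation}
Let $\mathbf M$ be the negative Hessian at this point. The observed information for $\beta$ is
\[
 \wh I(\beta)=n^{-1}\left(\mathbf M_{\beta\beta}-\mathbf M_{\beta\alpha}\mathbf M_{\alpha\alpha}^{-1}\mathbf M_{\alpha\beta}\right).
\]
Thus $\{n\wh I(\wh\beta)\}^{-1}$ is the $\beta$-block of the inverse Hessian. By (\ref{kkt}), it is unchanged if we parametrize by the nonzero hazard jumps or probability masses.

For $-\infty\le l<r\le\infty$, put $p=G(r)-G(l)$ and $\langle\phi\rangle=p^{-1}\int_l^r\phi g$. Define
\[
 w_0=\frac{g(l)g(r)}{p^2},\qquad
 w_1=\frac{g(l)}p\{\gamma'(l)-\langle\gamma'\rangle\},\qquad
 w_2=\frac{g(r)}p\{\langle\gamma'\rangle-\gamma'(r)\},
\]
where a term containing $g(\pm\infty)$ is zero. These weights are nonnegative, because $\gamma'$ decreases. For $b\in\R^d$ and a function $a$ of time, let
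\[
 W(b,a)=w_0\{a(R)-a(L)\}^2+w_1\{b^TZ+a(L)\}^2+w_2\{b^TZ+a(R)\}^2 .
\]
Identity (\ref{hess}) below shows that this is minus the second derivative of $\ell$ in the direction $(b,a)$.

A hat on $l,r,p,w_j,W$ or $\langle\cdot\rangle$ means evaluation at $(\beta,\wh H_\beta)$. Without a hat, the true parameters are used, and we write $p_0$ for the true cell probability. If $\Pn$ is the empirical measure, then
\begin{equation}\label{var}
 b^T\wh I(\beta)b=\min\{\Pn\wh W(b,a):\ a\text{ is constant on each block}\}.
\end{equation}

\section{Asymptotic properties}\label{sec:asymp}
\subsection{Basic formulation}
The estimates depend on the visit times only through their order. Until Section \ref{sec:clt} we therefore measure time by $H_0(t)$. The time axis is then $\R$, $U_0=-\infty$, and $H_0$ is the identity. Let $\mu$, $\mu_2$ and $\nu$ be the finite intensity measures of visits, consecutive pairs and cells:
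\[
 \mu=E\sum_{j=1}^K\delta_{U_j},\qquad
 \mu_2=E\sum_{j=1}^{K-1}\delta_{(U_j,U_{j+1})},\qquad
 \nu=E\sum_{j=0}^K\delta_{(U_j,U_{j+1},Z)}.
\]
The law $P$ of $(L,R,Z)$ has density $p_0$ with respect to $\nu$.

The score in direction $(b,a)$ is
\[
 S(b,a)=\left[g(r)\{b^TZ+a(R)\}-g(l)\{b^TZ+a(L)\}\right]/p_0.
\]
For bounded $a$, put $Q(b,a)=EW(b,a)=ES(b,a)^2\in[0,\infty]$. Define matrices $I_-\le I$ by
\[
 b^TIb=\inf_{a\in C_c^\infty(\R)}Q(b,a),\qquad
 b^TI_-b=\inf_{a\text{ bounded Borel}}Q(b,a).
\]
Each right side is the squared distance in $L_2(P)$ from $S(b,0)$ to a linear space, so it is a quadratic form in $b$. The matrix $I$ is the efficient information. We denote the corresponding residual by $b^T\widetilde S$, so that $\widetilde S$ is the efficient score.

\subsection{Consistency of the observed information}
Let $\delta_n\to0$ be any positive sequence, and put $\mathcal B_n=\{\beta:|\beta-\beta_0|\le\delta_n\}$.

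\begin{theo}\label{t1}
Under A1 -- A3, $\sup_{\beta\in\mathcal B_n}N_n(\beta)=o_p(n)$.
\end{theo}
\underline{Proof:} See Appendix \ref{appB}. \qed\\[1ex]
The next results use an identifiability condition and a local condition on very short gaps.
\begin{enumerate}
\item[A4.] There are no $b\ne0$ and Borel function $a$ such that, almost surely, $b^TZ=a(U_j)$ for all $1\le j\le K$.
\item[A5.] Each point of $\R$ lies in a bounded open interval $V$ on which one of the following holds, possibly after an increasing bi-Lipschitz change of time:
\begin{enumerate}
\item[(i)] $\int_{V\times V}(v-u)^{-1}\mu_2(du,dv)<\infty$;
\item[(ii)] $\mu$ has a density on $V$, $\mu_2$ has a density $q$ on $V\times V$, and there are a constant $C$ and a sign $e$ with $q(u,v)\le Cq(u+es,v+es)$ whenever $s>0$ and all four points lie in $V$.
\end{enumerate}
\end{enumerate}

\begin{theo}\label{t2}
Under A1 -- A3, uniformly over $\beta\in\mathcal B_n$ and unit vectors $b$,
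\[
 b^TI_-b-o_p(1)\ \le\ b^T\wh I(\beta)b\ \le\ b^TIb+o_p(1).
\]
If A5 also holds, then $I_-=I$, and so $\sup_{\beta\in\mathcal B_n}\|\wh I(\beta)-I\|\to0$ in probability.
\end{theo}
\underline{Proof:} See Appendix \ref{appC}. \qed

\begin{theo}\label{t3}
Assume A1 -- A4 and $I_-=I$. Then $I$ is nonsingular, and \\
(1) $\wh\beta$ exists and is unique with probability tending to one, and $\wh\beta\to\beta_0$ and $\wh I(\wh\beta)\to I$ in probability;\\
(2) $n^{-1}D_n(\beta_0)=\{I+o_p(1)\}(\wh\beta-\beta_0)$;\\
(3) the Wald, score and likelihood ratio statistics
\[
 n(\wh\beta-\beta_0)^T\wh I(\wh\beta)(\wh\beta-\beta_0),\quad
 D_n(\beta_0)^T\{n\wh I(\beta_0)\}^{-1}D_n(\beta_0),\quad
 2\{pl_n(\wh\beta)-pl_n(\beta_0)\}
\]
are each equal to $\{1+o_p(1)\}\,n(\wh\beta-\beta_0)^TI(\wh\beta-\beta_0)$.
\end{theo}
\underline{Proof:} See Appendix \ref{appD}. \qed\\[1ex]
Hence the parametric formulas are valid whenever $\wh\beta$ is efficient. We next give conditions for efficiency.

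\subsection{Asymptotic normality when visits are not separated}\label{sec:clt}
Here time is measured by $\exp H_0(t)$, which is the cumulative baseline hazard in the proportional hazards model. The following assumptions refer to this scale.
\begin{enumerate}
\item[B1.] The visits lie in $J=[\sigma,\tau]$, where $0\le\sigma<\tau<\infty$. If $\sigma=0$, then $g(\log x)/x$ extends to a positive $C^2$ function on $[0,\infty)$.
\item[B2.] Given $Z=z$, the intensity of consecutive pairs has a density $q(u,v,z)$ on $\{\sigma\le u\le v\le\tau\}$. The first and last visits have subdensities $q_1(\cdot,z)$ and $q_2(\cdot,z)$ on $J$. These three functions are bounded and Lipschitz in the time arguments, uniformly in $z$.
\item[B3.] The measure $E\{1(K\ge1)K^{-1}\sum_{j=1}^K\delta_{U_j}\}$ has a density bounded away from zero on $J$.
\end{enumerate}
The density $q$ may be positive on all, part or none of the diagonal. The extra condition for $\sigma=0$ holds for proportional hazards and proportional odds. In these models visits may therefore also be arbitrarily close to the time origin.

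\begin{theo}\label{t4}
Under A1 -- A4 and B1 -- B3, we have $I_-=I$ and
\[
 \sqrt n(\wh\beta-\beta_0)=I^{-1}\sqrt n\,\Pn\widetilde S+o_p(1)\ \longrightarrow\ N(0,I^{-1})
\]
in distribution. Consequently $\{n\wh I(\wh\beta)\}^{1/2}(\wh\beta-\beta_0)$ is asymptotically standard normal, and the three statistics in Theorem \ref{t3} converge to $\chi^2_d$.
\end{theo}
\underline{Proof:} See Appendix \ref{appE}. \qed

\section{Application to common visit processes}\label{sec:ex}
\emph{Separated visits.} A5(i) holds for all current status designs, and for all designs whose gaps on the $H_0$ scale are locally bounded below. The visit distribution may be discrete, continuous or singular. Theorem 2 of Zeng et al.\ (2016) states that, under their conditions (C1) -- (C5), $\sqrt n(\wh\beta-\beta_0)$ is asymptotically normal with the efficient covariance. Whenever A1 -- A4 also hold, Theorem \ref{t3} allows their numerical second differences to be replaced by $\wh I(\wh\beta)$.

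\emph{Poisson and independent visits.} Consider proportional hazards or proportional odds, with A4. Suppose that $e^{H_0}$ starts at zero and has a positive Lipschitz derivative on the study period $[0,t^*]$. Then B1 -- B3 hold for Poisson visits whose rate is bounded, bounded away from zero and Lipschitz in time, uniformly in $Z$. They also hold for a fixed number of independent visit times with such a density. Theorem \ref{t4} therefore applies. For $\beta_0=0$ it gives the null distribution of Finkelstein's generalized log-rank test, even if the treatment groups are visited at different rates.

\emph{Renewal visits.} Let $H_0$ be $C^1$ with positive derivative and $H_0(0+)=-\infty$. Let the visits form a renewal process on $(0,t^*]$, with gap density $k$ and a positive continuous renewal density $\rho$. Then $q(u,v)=\rho(u)k(v-u)1(v\le t^*)$, and A5(ii) holds with $e=-1$. Theorem \ref{t2} thus covers clustered visits such as gamma gaps with shape below one.

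\emph{A design with $I_-<I$.} The equality $I_-=I$ does not follow from A1 -- A3 alone. On the $H_0$ scale, let subjects with $Z=0$ have one visit, at $0$. Let subjects with $Z=1$ have visits at $t_k=-4^{-k}$ and $t_{k+1}$ with probability $2^{-k}$, $k\ge1$. Then $a=-1_{(-\infty,0)}$ gives $Q(1,a)=0$. For continuous $a$, however,
\[
 Q(1,a)\ge c\Big[a(0)^2+\{1+a(t_1)\}^2+\sum_k2^k\{a(t_{k+1})-a(t_k)\}^2\Big],
\]
which is bounded away from zero by the Cauchy--Schwarz inequality.

\section{Conclusion}\label{sec:conc}
In interval censored transformation models, the fitted support of the baseline may be treated as known when the information for $\beta$ is computed. Standard errors then require one fit and one matrix inversion, of order $o_p(n)$. A minimum gap between visits is needed neither for this nor for efficiency of $\wh\beta$.

The proofs rely on time-fixed covariates and a log-concave error density. They do not cover time-dependent covariates, which Zeng et al.\ (2016) allow, nor exact event times, delayed entry or baselines with flat parts.

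\section*{Appendices}
\appendix
Positive constants $c$ and $C$ do not depend on $n$ and may change from line to line. Outer probability is used where needed. In Appendices \ref{appA} -- \ref{appC}, hats refer to an arbitrary data-dependent $\beta_n\in\mathcal B_n$. Proving a limit for every such sequence proves it uniformly over $\mathcal B_n$.

\section{Derivatives of the log-likelihood and a preliminary lemma}\label{appA}
By A1, $g$, $g'$ and $g''$ are integrable. So $g$ and $g'$ are bounded and vanish at $\pm\infty$. Since $\langle\gamma'\rangle=\{g(r)-g(l)\}/p$, comparison of coefficients gives
\begin{equation}\label{hess}
 w_0(y-x)^2+w_1x^2+w_2y^2=\Big\{\frac{g(r)y-g(l)x}p\Big\}^2-\frac{g'(r)y^2-g'(l)x^2}p .
\end{equation}
The right side is minus the second derivative of $\ell$ in direction $(x,y)$. Hence $\ell_n$ is jointly concave, a fact due to Pratt (1981) and Burridge (1981), and $pl_n$ is concave. Also $w_1>0$ if $l$ is finite, and $w_2>0$ if $r$ is finite.

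Log-concavity and Jensen's inequality give $p\ge(r-l)\{g(l)g(r)\}^{1/2}$ for finite $l,r$. Together with (\ref{hess}) at $x=y=1$, this yields
\begin{equation}\label{wb}
 w_0(r-l)^2\le1,\qquad w_1+w_2=\langle\gamma'\rangle^2-\langle\gamma'^2+\gamma''\rangle\le\langle|\gamma''|\rangle .
\end{equation}

We have $E(1/p_0)=1+EK<\infty$. If $\phi(t,z)$ is bounded and vanishes at $t=\pm\infty$, the sum over cells telescopes, and $E[\{\phi(R,Z)-\phi(L,Z)\}/p_0]=0$. Thus $ES(b,a)=0$ for bounded $a$, and (\ref{hess}) gives $EW(b,a)=ES(b,a)^2$.

For fixed $\beta$, the likelihood is continuous on the compact set of nondecreasing vectors of endpoint values, and it is positive somewhere. Endpoints below $\min R_i$ are left endpoints only, so the value $-\infty$ is strictly best there. Similarly $+\infty$ is strictly best above $\max L_i$. A positive likelihood forces finite values at the inner endpoints, and $\ell_n$ is strictly concave in these values. The maximizing vector therefore exists and is unique. By compactness and uniqueness it is continuous in $\beta$.

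We say that a quantity tends to zero in empirical measure if, for every $\eps>0$, the proportion of subjects for which its modulus exceeds $\eps$ is $o_p(1)$.

\begin{lem}\label{l1}
(1) $\wh l-l$ and $\wh r-r$ tend to zero in empirical measure, the difference of equal infinities being read as zero. (2) $\Pn\wh{\langle|\gamma'|^6+|\gamma''|^6\rangle}\le C$.
\end{lem}
\underline{Proof:} Choose $C_0$ bounding $|\beta^TZ|$ for $|\beta-\beta_0|\le1$. Let $\overline G(x)=\int_{-\infty}^x\sup_{|s|\le C_0}g(y+s)\,dy$. This is bounded because $g$ is unimodal, and
\begin{equation}\label{gbar}
 |G(x+s)-G(y+s)|\le|\overline G(x)-\overline G(y)|\qquad(|s|\le C_0).
\end{equation}

Part (1) is a standard Hellinger consistency argument; compare Schick and Yu (2000) and van de Geer (2000). Each cell probability $p_{\beta,H}$ is a density with respect to $\nu$. Bounded monotone functions have finite bracketing numbers in $L_1(\mu)$. By (\ref{gbar}), the same holds for $\{p_{\beta,H}:|\beta-\beta_0|\le1\}$ in $L_1(\nu)$. By Cauchy--Schwarz it holds for $\{(p_{\beta,H}/p_0)^{1/2}\}$ in $L_1(P)$, so this class is Glivenko--Cantelli. Maximality and Jensen's inequality give
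\[
 2\Pn\{(\wh p/p_0)^{1/2}-1\}\ge\Pn\log(\wh p/p_0)\ge\Pn\log(p_{\beta_n,H_0}/p_0)\ge-C\delta_n\Pn\langle\Gamma_C\rangle=o_p(1).
\]
Hence $\int(\wh pp_0)^{1/2}d\nu\to1$, and $\int|\wh p-p_0|\,d\nu\to0$, in probability.

For any covariate value and visit sequence,
\begin{equation}\label{cum}
 \max_j|G\{\wh H(U_j)+\beta_n^TZ\}-G(U_j+\beta_0^TZ)|\le\sum_{\rm cells}|\wh p-p_0| .
\end{equation}
As $EK<\infty$, it follows that $\int|G\circ\wh H-G|\,d\mu\to0$ in probability. The functions $|G(H(L))-G(L)|+|G(H(R))-G(R)|$ also form a Glivenko--Cantelli class. This proves (1).

For (2), consider the probability density
\[
 \varphi(x)=\Pn\big[\,\wh p^{-1}g(x+\beta_n^TZ)\,1\{\wh H(L)<x\le\wh H(R)\}\big].
\]
Its jump at $\wh\alpha_j$ is $-n^{-1}\partial\ell_n/\partial\alpha_j$, which is zero by (\ref{kkt}). Between these points, $\gamma'(x+C_0)\varphi\le\varphi'\le\gamma'(x-C_0)\varphi$. Hence $\varphi(x)/g(x-C_0)$ is nonincreasing and $\varphi(x)/g(x+C_0)$ is nondecreasing. Integrating over the opposite half-line gives $\varphi(x)\le g(x-C_0)/G(-C_0)$ for $x\ge0$, and $\varphi(x)\le g(x+C_0)/\{1-G(C_0)\}$ for $x\le0$. The quantity in (2) is therefore at most $\int\Gamma_{C_0}^6\varphi\le C\int\Gamma_{2C_0}^6g$. \qed\\[1ex]
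By tightness, part (1) extends to continuous functions of $(l,r,Z,\beta)$, such as the weights $w_j$.

\section{Proof of Theorem 1}\label{appB}
To a visit at time $t$ of a subject with data $(L,R,Z)$, attach the number
\[
 \xi=\{g(r)1(t=R)-g(l)1(t=L)\}/p_0,
\]
and let $\wh\xi$ be its fitted version. List all visits of all subjects in increasing time, breaking ties by subject number. Let $\Sigma_j$ and $\wh\Sigma_j$ be the partial sums of $\xi$ and $\wh\xi$ along the list.

In each block, mark the last listed visit that is an endpoint of its own subject's observed interval. There are $N_n$ marks. Since $\wh\xi$ vanishes except at inner endpoints, (\ref{kkt}) gives $\wh\Sigma_j=0$ at every mark. We show that this cannot happen often.

Call a subject, and each of its visits, good if $K\le M$, all its visits lie in $[-M,M]$, and all its gaps are at least $1/M$. Condition on all visits and covariates. For a good subject and any nonempty set of its visits, the sum of $\xi$ over the set has mean zero and is bounded by a constant $C_M$. Its variance is at least $1/C_M$. Indeed, with probability bounded below, $R$ is the earliest visit in the set, and the sum then equals $g(r)/p_0\ge g(r)$.

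Suppose that positions $j+1,\dots,j'$ contain $t\ge1$ good visits. Then $\Sigma_{j'}-\Sigma_j$ is a sum of at least $t/M$ independent variables of this kind and an independent remainder. By the Berry--Esseen inequality, the conditional probability that $|\Sigma_{j'}-\Sigma_j|\le1$ is at most $C_Mt^{-1/2}$.

Cut the list into groups of $k$ consecutive visits, the last possibly shorter. In a group, let $X$ count the ordered pairs $(j,j')$ of good visits, including $j=j'$, with $|\Sigma_{j'}-\Sigma_j|\le1$. The conditional mean of $X$ is at most $C_Mk^{3/2}$.

Call a group accurate if $|\wh\xi-\xi|\le1/k$ for all its visits. For fixed $k$, Lemma \ref{l1} shows that only $o_p(n)$ groups are inaccurate. In an accurate group, every pair of good marks is counted by $X$, so there are at most $\sqrt X$ good marks. Therefore
\[
 N_n\le\#\{\text{visits that are not good}\}+\sum_{\rm groups}\sqrt X+o_p(n).
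\]
The first two terms have total expectation at most
\[
 nE\{K1(\text{not good})\}+C_M(nEK/k+1)k^{3/4}.
\]
Divide by $n$, and let $n$, then $k$, then $M$ tend to infinity. \qed

\section{Proof of Theorem 2}\label{appC}
We prove the bounds for fixed $b$. The upper bound makes the positive semidefinite matrix $\wh I$ bounded in probability, so a finite net then gives uniformity in $b$.

\emph{Upper bound.} For $\psi\in C_c^\infty(\R)$, the function $a=\psi\circ\wh H$ is allowed in (\ref{var}). By (\ref{wb}),
\[
 \wh W(b,\psi\circ\wh H)\le\sup|\psi'|^2+C\wh{\langle|\gamma''|\rangle}.
\]
By Lemma \ref{l1}, the left side is bounded in $L_6(\Pn)$, and its difference from $W(b,\psi)$ tends to zero in empirical measure. So its empirical mean tends to $Q(b,\psi)$. Take the infimum over $\psi$.

\emph{Lower bound.} Let $A$ bound $|b^TZ|$. Truncating $a$ to $[-A,A]$ increases no term of $\wh W$ or $W$. The minimum in (\ref{var}) is thus attained by a step function $a_n$ with $|a_n|\le A$ and at most $N_n$ jumps.

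Let $W_M$ be $W$ with each $w_j$ replaced by $\min(w_j,M)$, and let $Q_M=EW_M$. By Lemma \ref{l1},
\[
 b^T\wh Ib\ge\Pn\wh W_M(b,a_n)=\Pn W_M(b,a_n)+o_p(1).
\]
By Theorem \ref{t1}, there are integers $k_n=o(n)$ with $P(N_n\le k_n)\to1$. Consider the step functions bounded by $A$ with at most $k_n$ jumps. On any $2n$ points they have an $\eps$-net in the maximum norm of size at most
\[
 (2A/\eps+1)^{k_n+1}\sum_{j\le k_n}\binom{2n}j=e^{o(n)} .
\]
On this class $W_M(b,a)$ is bounded and Lipschitz in $(a(L),a(R))$. Symmetrization and Hoeffding's inequality therefore show that $\Pn W_M(b,a)-Q_M(b,a)\to0$ in probability, uniformly over the class. Hence
\[
 b^T\wh Ib\ge v_M-o_p(1),\qquad v_M=\inf_{|a|\le A}Q_M(b,a).
\]

The numbers $v_M$ increase to some $v\le b^TI_-b$. Choose $|a_M|\le A$ with $Q_M(b,a_M)\le v_M+1/M$, and let $a$ be a weak subsequential limit in $L_2(\mu)$. Each $Q_{M'}(b,\cdot)$ is convex and continuous on $L_2(\mu)$, hence weakly lower semicontinuous. It follows that $Q_{M'}(b,a)\le v$, and monotone convergence gives $Q(b,a)\le v$. Thus $v=b^TI_-b$, which proves the lower bound. It also shows that the infimum defining $I_-$ is attained.

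\emph{Equality of $I_-$ and $I$.} Write $\|a\|^2=Q(0,a)$. For bounded $a$ and bounded Lipschitz $\chi$, (\ref{wb}) gives
\begin{align}
 \|\chi a\|^2\le{}&2E[w_0\chi(R)^2\{a(R)-a(L)\}^2]+2\,{\rm Lip}(\chi)^2\sup a^2\nonumber\\
 &+E[w_1(\chi a)^2(L)+w_2(\chi a)^2(R)].\label{cut}
\end{align}
Let $\chi_k$ equal one on $[-k,k]$, vanish outside $[-2k,2k]$, and be linear in between. If $\|a\|<\infty$, then (\ref{cut}) and dominated convergence give $\|(1-\chi_k)a\|\to0$. The mollifications of a compactly supported Lipschitz function converge to it in $\|\cdot\|$, by (\ref{wb}) and dominated convergence. So, without using A5, every bounded Lipschitz function lies in the closure of $C_c^\infty(\R)$.

It remains to approximate a bounded $a$ with $\|a\|<\infty$ by bounded Lipschitz functions. By (\ref{cut}) and a partition of unity, we may assume that $a$ has compact support in one interval $V$ of A5. Put
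\[
 \mathcal E(a)=\int a^2d\mu+\int_{V\times V}\frac{\{a(v)-a(u)\}^2}{v-u}\,\mu_2(du,dv).
\]
For cells inside $V$, the product $p_0w_0$ is between two constant multiples of $1/(v-u)$. It is bounded for cells with one end in a fixed compact subset of $V$ and the other outside $V$. Also $p_0(w_1+w_2)\le\int|\gamma''|g$. Hence $\mathcal E(a)<\infty$, and $\|\cdot\|^2\le C\mathcal E(\cdot)$ for functions supported in a fixed compact subset of $V$. A bi-Lipschitz time change alters $\mathcal E$ by a bounded factor, so we may use the time scale of A5.

In case (i), take uniformly bounded Lipschitz functions, supported in a fixed compact subset of $V$, that converge to $a$ $\mu$-almost everywhere. They converge in $\mathcal E$ by dominated convergence.

In case (ii), $\mathcal E\{a(\cdot+es)\}$ is bounded for small $s>0$. Pairs with $v-u$ above a small fixed number contribute at most $C\sup a^2$. For the other pairs with nonzero integrand, all four points lie in $V$, and the inequality in A5 bounds their contribution by $C\mathcal E(a)$. The Lipschitz functions $\eps^{-1}\int_0^\eps a(\cdot+es)\,ds$ are therefore bounded in the Hilbert norm $\mathcal E^{1/2}$. They converge to $a$ $\mu$-almost everywhere as $\eps\to0$, hence weakly. By Mazur's lemma, convex combinations of them converge in norm. \qed

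\section{Proof of Theorem 3}\label{appD}
Suppose $b^TIb=0$. By Appendix \ref{appC}, $Q(b,a)=0$ for some bounded $a$. Then $a(R)=-b^TZ$ almost surely when $R$ is a visit time. Every cell has positive conditional probability, so A4 forces $b=0$.

The concave function $pl_n$ lies above the smooth function $\ell_n(\cdot,\wh H_\beta)$ and touches it at $\beta$. Hence it is differentiable, and $D_n(\beta)=(\partial\ell_n/\partial\beta)(\beta,\wh H_\beta)$ is continuous.

Fix $\beta^*$. Consider a block partition $\pi$ that occurs at $\beta^*$ or at points arbitrarily close to it. By continuity, $\wh H_{\beta^*}$ is constant on the blocks of $\pi$ and solves the equations (\ref{kkt}) for $\pi$. By strict concavity and the implicit function theorem, these equations have a unique solution for $\beta$ near $\beta^*$, and it is $C^1$ in $\beta$. Substituting it in $\partial\ell_n/\partial\beta$ gives a $C^1$ function $D_n^\pi$. Wherever the fitted partition is $\pi$, this function equals $D_n$ and has derivative $-n\wh I(\beta)$.

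Thus $D_n$ is locally a continuous selection from finitely many $C^1$ functions. Its Dini derivatives are locally bounded, so it is locally Lipschitz. On a line segment, all but countably many points are limits of other points of the segment with the same partition. The derivative of $D_n$ along the segment is therefore given by $-n\wh I$ almost everywhere. By Theorem \ref{t2},
\begin{equation}\label{lin}
 D_n(\beta')-D_n(\beta)=-n\{I+o_p(1)\}(\beta'-\beta)\quad\text{uniformly over }\beta,\beta'\in\mathcal B_n .
\end{equation}

By Lemma \ref{l1}, $n^{-1}D_n(\beta_0)=\Pn Z\wh{\langle\gamma'\rangle}\to EZ\langle\gamma'\rangle=0$ in probability. Choose $\delta_n\to0$ so that $n^{-1}D_n(\beta_0)=o_p(\delta_n)$. By (\ref{lin}), with probability tending to one, $pl_n$ is strictly concave on $\mathcal B_n$ and has negative outward derivative on its boundary. Concavity then puts the unique maximizer in $\mathcal B_n$, which proves (1). Part (2) is (\ref{lin}) at $\wh\beta$ and $\beta_0$. Part (3) follows from (2), Theorem \ref{t2} and integration of (\ref{lin}). \qed

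\section{Proof of Theorem 4}\label{appE}
As in Huang (1996), we insert a nearly least favourable direction, composed with the fitted baseline, into the likelihood equations. The new work concerns the short cells.

Fix $b$, use the time scale of Section \ref{sec:clt}, and suppress the argument $z$. Put $F(x)=G(\log x+\beta_0^Tz)$, $f=F'$ and $\eta(x)=xf(x)$, with $\eta(0)=\eta(\infty)=0$. On $J^+=[\sigma/2,2\tau]$, $f$ is bounded away from zero and has two bounded derivatives, uniformly in $z$.

\subsection{The least favourable direction}
Let $\kappa(u,v)=\{\eta(v)-\eta(u)\}/\{F(v)-F(u)\}$. This is $\langle\gamma'\rangle$ for the cell $(u,v]$. It is a ratio of averages of $\eta'$ and $f$, so it extends to a Lipschitz function on $J^+\times J^+$. The functions $\kappa(0,\cdot)$ and $\kappa(\cdot,\infty)$ are Lipschitz on $J^+$ as well.

Extend $q$ symmetrically to $J\times J$, and define
\begin{align*}
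 k(t,y)&=E\Big\{q(t,y)f(t)\eta(y)\frac{t-y}{F(t)-F(y)}\Big\},\\
 m(t,z)&=f(t)\Big\{\int_Jq(t,y)|\kappa(t,t)-\kappa(t,y)|\,dy
 +q_1(t)|\kappa(t,t)-\kappa(0,t)|+q_2(t)|\kappa(t,t)-\kappa(t,\infty)|\Big\}.
\end{align*}
Put $m_0(t)=Em(t,Z)$ and $m_1(t)=E\{m(t,Z)b^TZ\}$. The functions $k\ge0$, $m_0$ and $m_1$ are Lipschitz.

The density of $\mu$ is $E\{\int_t^\tau q(t,y)dy+q_2(t)\}$. It is continuous, and positive on all of $J$ by B3. Since $\kappa(t,t)>\kappa(t,y)$ for $y>t$, we obtain $m_*=\min_Jm_0>0$.

For a H\"older continuous function $\psi$, let
\[
 \mathcal L\psi(t)=\int_J\frac{k(t,y)}{|t-y|}\{\psi(t)-\psi(y)\}\,dy+m_0(t)\psi(t)+m_1(t).
\]
The polarized form of (\ref{hess}), telescoping and Fubini's theorem give, for bounded $a$,
\begin{equation}\label{weak}
 E\{S(b,\psi)S(0,a)\}=\int_Jt\,a(t)\,\mathcal L\psi(t)\,dt .
\end{equation}
All the integrals converge absolutely because $\psi$ is H\"older continuous.

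\begin{lem}\label{l2}
The equation $\mathcal Lh=0$ has a solution that is H\"older continuous with exponent $\lambda=0.9$.
\end{lem}
\underline{Proof:} Replace the kernel by $k_\eps(t,y)=k(t,y)/(|t-y|+\eps)$. The equation becomes
\[
 h(t)=\frac{\int k_\eps(t,y)h(y)\,dy-m_1(t)}{\int k_\eps(t,y)\,dy+m_0(t)}.
\]
The right side is a contraction on $C(J)$, and its fixed point $h$ is Lipschitz. Evaluating the equation at a maximum of $|h|$ gives $\sup|h|\le\sup|m_1|/m_*$. Let $M<\infty$ be the $\lambda$-H\"older seminorm of $h$. We bound $M$ independently of small $\eps$.

Take $t,t'\in J$. Put $\theta=|t-t'|$, $k_0=k(t,t)$ and $O=\{y\in J:|y-t|>2\theta\}$. Subtracting the equations at $t$ and $t'$ gives
\begin{align*}
 \Big\{m_*+\int_Ok_\eps(t,y)dy\Big\}|h(t)-h(t')|\le C\theta
 &+\int_{J\setminus O}\{k_\eps(t,y)|h(t)-h(y)|+k_\eps(t',y)|h(t')-h(y)|\}dy\\
 &+\int_O|k_\eps(t,y)-k_\eps(t',y)|\,|h(t')-h(y)|\,dy .
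\end{align*}
On $J\setminus O$, both $k(t,y)$ and $k(t',y)$ are at most $k_0+C\theta$. On $O$, we have $|h(t')-h(y)|\le CM|t-y|^\lambda$ and
\[
 |k_\eps(t,y)-k_\eps(t',y)|\le\frac{Ck_0\theta}{|t-y|^2}+\frac{C\theta}{|t-y|}.
\]
The right side of the subtracted equation is therefore at most $C_1(\theta+M\theta+k_0M\theta^\lambda)$, with $C_1$ independent of $\eps$.

We claim that $m_*+\int_Ok_\eps(t,y)dy\ge4C_1k_0$ whenever $\theta$ and $\eps$ are below a fixed $\theta_0$. This is clear if $k_0\le m_*/(4C_1)$. Otherwise $k(t,y)\ge k_0/2$ for $|y-t|\le c$, with $c$ fixed. The integral is then at least $(k_0/2)\log\{c/(2\theta+\eps)\}$, and the claim follows.

After decreasing $\theta_0$, we obtain $|h(t)-h(t')|\le(C+M/2)\theta^\lambda$ for $\theta\le\theta_0$. For larger $\theta$ use the bound on $\sup|h|$. Hence $M\le C+M/2$. Let $\eps\to0$, using the Arzel\`a--Ascoli theorem and dominated convergence. \qed\\[1ex]
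Extend $h$ continuously by constants outside $J$. Let $\psi$ be its mollification at scale $\delta=n^{-1/5}$, and put $B=\delta^{\lambda-1}=n^{0.02}$. The H\"older norm of $\psi$ is bounded, and
\begin{equation}\label{moll}
 |\psi-h|\le C\delta^\lambda,\qquad|\psi'|\le CB,\qquad|\psi''|\le CB/\delta,\qquad|\mathcal L\psi|\le Cn^{-0.18}\log n .
\end{equation}
The last bound holds because the increments of $\psi-h$ are at most $C\min(\delta,|t-y|)^\lambda$. For the same reason, $Q(0,\psi-h)\to0$.

By (\ref{weak}), $S(b,h)$ is orthogonal to every square integrable $S(0,a)$ with $a$ bounded. So $Q(b,h)=b^TI_-b$. Each $\psi$ is bounded and Lipschitz as a function of $\log t$. By Appendix \ref{appC}, $b^TIb\le Q(b,\psi)\to Q(b,h)$. Therefore $I_-=I$ and $S(b,h)=b^T\widetilde S$.

In view of Theorem \ref{t3}(2), it remains to prove
\begin{equation}\label{goal}
 n^{-1/2}b^TD_n(\beta_0)=\Gn S(b,h)+o_p(1),\qquad\Gn=\sqrt n(\Pn-P).
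\end{equation}

\subsection{Rate of the baseline estimate}
Let $\wh\Lambda=\exp\wh H_{\beta_0}$, and let $\widetilde\Lambda$ be its truncation to $J^+$. For a function $\Lambda$ on $J$, write $\Delta_\Lambda(t)=\Lambda(t)-t$. The norm $\|\cdot\|_2$ is that of $L_2(J,dt)$. We show that
\begin{equation}\label{rate}
 \|\Delta_{\widetilde\Lambda}\|_2=O_p(n^{-0.33}).
\end{equation}

We use two known results. First, monotone functions with a fixed bounded range can be covered by $e^{C/\eps}$ brackets of size $\eps$ in $L_2(\pi)$, with $C$ independent of the probability measure $\pi$ (van der Vaart and Wellner, 1996, Theorem 2.7.5). Second, suppose the class $\{(p+p_0)^{1/2}\}$ has bracketing entropy integral at most $\Psi(\rho)$ in $L_2(\nu)$, where $\Psi(\rho)\ge\rho$ and $\Psi(\rho)/\rho^2$ is nonincreasing. Then the maximum likelihood estimator has Hellinger error $O_p(\rho_n)$ whenever $\sqrt n\rho_n^2/\Psi(\rho_n)\to\infty$ (van de Geer, 2000, Theorem 7.4).

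Apply the first result to $\overline G(\log\Lambda)$, with $\pi$ proportional to $dt/\max(t,\eps^2)$ on $J$. A bracket of width $\omega(t)$ satisfies $\int_J\omega^2/\max(t,\eps^2)\,dt\le C\eps^2\log(1/\eps)$. By (\ref{gbar}), it gives a bracket for $(p+p_0)^{1/2}$ whose squared width on the cell $(u,v]$ is at most
\[
 C\min[1,\{\omega(u)+\omega(v)\}^2/p_0],
\]
where ends that are not visits are omitted.

Now $p_0\ge c(v-u)$ on bounded cells, and $p_0\ge c$ on unbounded cells. Cells shorter than $\eps^2$ have $\nu$-measure $O(\eps^2)$. By B2, the new bracket has size at most $C\eps\log(1/\eps)$ in $L_2(\nu)$. We may thus take $\Psi(\rho)=C\rho^{0.49}$ for $\rho\le1$, and $\rho_n=n^{-0.33}$.

The square of the right side of (\ref{cum}) is at most $4\sum_{\rm cells}(\wh p^{1/2}-p_0^{1/2})^2$. Moreover $|F(\wh\Lambda(t))-F(t)|\ge c|\Delta_{\widetilde\Lambda}(t)|$. Bounding the maximum in (\ref{cum}) below by the average over visits and using B3 proves (\ref{rate}).

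\subsection{Expansion of the profile score}
Put $\zeta(x)=\eta(x)\{b^Tz+\psi(x)\}$ and
\[
 s(x,y)=\frac{\zeta(y)-\zeta(x)}{F(y)-F(x)},
\]
extended continuously to $x=y\in J^+$. Write $s_\Lambda=s\{\Lambda(L),\Lambda(R)\}$, leaving the conventional ends $0$ and $\infty$ unchanged. The true baseline gives $s_0=S(b,\psi)$. Since $\psi\circ\wh\Lambda$ is constant on blocks, (\ref{kkt}) gives
\[
 b^TD_n(\beta_0)=n\Pn s_{\wh\Lambda}.
\]

\emph{Step 1: truncation.} Since $s$ is an $f$-weighted average of $\zeta'/f=(\eta'/f)(b^Tz+\psi)+x\psi'$, we have $|s_{\widetilde\Lambda}|\le CB$ and $|s_{\wh\Lambda}|\le CB+C\wh{\langle|\gamma'|\rangle}$.

Where $\widetilde\Lambda\ne\wh\Lambda$, we have $|\Delta_{\widetilde\Lambda}|\ge c$. By (\ref{rate}), this happens only on two end intervals of $J$ of length $O_p(n^{-0.66})$. A proportion $O_p(n^{-0.66})$ of the subjects have an endpoint there. H\"older's inequality and Lemma \ref{l1}(2) give
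\[
 \Pn|s_{\wh\Lambda}-s_{\widetilde\Lambda}|=O_p(Bn^{-0.66}+n^{-0.55})=o_p(n^{-1/2}).
\]

\emph{Step 2: increments of $s$.} On $J^+\times J^+$, $s$ is a ratio of averages of $\zeta'$ and $f$. By (\ref{moll}), it is bounded by $CB$ and has Lipschitz constant $CB/\delta$. For $u<v$ we also have
\begin{align*}
 \{F(v)-F(u)\}\{s(x,y)-s(u,v)\}={}&\zeta(y)-\zeta(v)-\zeta(x)+\zeta(u)\\
 &-s(x,y)\{F(y)-F(v)-F(x)+F(u)\}.
\end{align*}
These two facts give
\begin{equation}\label{inc}
 |s(x,y)-s(u,v)|\le CB\,\frac{|x-u|+|y-v|}{\max(v-u,\delta)} .
\end{equation}
For first and last cells, $s(0,y)=\kappa(0,y)\{b^Tz+\psi(y)\}$ and $s(x,\infty)=\kappa(x,\infty)\{b^Tz+\psi(x)\}$ have Lipschitz constant $CB$.

Let $\Lambda:J\to J^+$ be nondecreasing, with cell probability $p_\Lambda$, and let $\Delta=\Delta_\Lambda$. Set $\Delta=0$ at ends that are not visits. Then $|p_\Lambda-p_0|\le C\{|\Delta(u)|+|\Delta(v)|\}$. Between consecutive visits $p_0\le C(v-u)$. Also $\int_Jdv/\max(|v-u|,\delta)\le C\log n$. Therefore (\ref{inc}) and B2 give
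\begin{equation}\label{two}
 \int|p_\Lambda-p_0|\,|s_\Lambda-s_0|\,d\nu\le CB\|\Delta\|_2^2\log n,\qquad
 P(s_\Lambda-s_0)^2\le CB^2\|\Delta\|_2^2\log n .
\end{equation}

\emph{Step 3: bias.} By telescoping, $\int p_\Lambda s_\Lambda\,d\nu=0$. Hence
\[
 Ps_\Lambda=\int(p_0-p_\Lambda)(s_\Lambda-s_0)\,d\nu+\int(p_0-p_\Lambda)s_0\,d\nu .
\]
In the last integral, expand
\[
 p_\Lambda-p_0=f(v)\Delta(v)-f(u)\Delta(u)+O\{\Delta(u)^2+\Delta(v)^2\}.
\]
The remainder contributes $O(B\|\Delta\|_2^2)$. By (\ref{weak}) with $a(t)=\Delta(t)/t$, the linear part contributes $-\int_J\Delta\,\mathcal L\psi\,dt$. If $\sigma=0$, apply (\ref{weak}) first to $a(t)1(t>\eps)$ and let $\eps\to0$. Now (\ref{moll}), (\ref{rate}) and (\ref{two}) give
\[
 Ps_{\widetilde\Lambda}=O_p\{(n^{-0.64}+n^{-0.51})\log n\}=o_p(n^{-1/2}).
\]

\emph{Step 4: the empirical process.} Let $\mathcal F_n$ consist of the functions $s_\Lambda-s_0$ with $\Lambda$ as in Step 2 and with $L_2(P)$ norm less than $\rho=n^{-1/4}$. By (\ref{rate}) and (\ref{two}), it contains $s_{\widetilde\Lambda}-s_0$ with probability tending to one. Its members are bounded by $CB$.

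The function $s$ has Lipschitz constant $CB/\delta=Cn^{0.22}$, and the endpoints have bounded densities. The bracketing entropy of $\mathcal F_n$ in $L_2(P)$ is thus at most $Cn^{0.22}/\eps$. Its entropy integral up to $\rho$ is $\mathcal J\le Cn^{-0.015}$. The maximal inequality of van der Vaart and Wellner (1996, Lemma 3.4.2), for a class with these norm and entropy bounds, gives
\[
 E\sup_{\phi\in\mathcal F_n}|\Gn\phi|\le C\Big(\mathcal J+\frac{B\mathcal J^2}{\rho^2\sqrt n}\Big)\le C(n^{-0.015}+n^{-0.01}).
\]

Steps 1, 3 and 4 show that $n^{-1/2}b^TD_n(\beta_0)=\Gn s_0+o_p(1)$. Finally, $P\{s_0-S(b,h)\}^2=Q(0,\psi-h)\to0$. This proves (\ref{goal}) for every $b$, and the theorem follows from Theorem \ref{t3} and the central limit theorem. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Burridge, J. (1981). A note on maximum likelihood estimation for regression models using grouped data. \emph{J. R. Statist. Soc. B} 43, 41--45.

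Fay, M. P. (1996). Rank invariant tests for interval censored data under the grouped continuous model. \emph{Biometrics} 52, 811--822.

Fay, M. P. and Shaw, P. A. (2010). Exact and asymptotic weighted logrank tests for interval censored data: the interval R package. \emph{J. Statist. Software} 36(2).

Finkelstein, D. M. (1986). A proportional hazards model for interval-censored failure time data. \emph{Biometrics} 42, 845--854.

Gentleman, R. and Geyer, C. J. (1994). Maximum likelihood for interval censored data: consistency and computation. \emph{Biometrika} 81, 618--623.

Geskus, R. and Groeneboom, P. (1999). Asymptotically optimal estimation of smooth functionals for interval censoring, case 2. \emph{Ann. Statist.} 27, 627--674.

Huang, J. (1996). Efficient estimation for the proportional hazards model with interval censoring. \emph{Ann. Statist.} 24, 540--568.

Huang, J. and Wellner, J. A. (1997). Interval censored survival data: a review of recent progress. In \emph{Proceedings of the First Seattle Symposium in Biostatistics}, Springer, 123--169.

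Huang, J., Zhang, Y. and Hua, L. (2012). Consistent variance estimation in interval-censored data. In \emph{Interval-Censored Time-to-Event Data: Methods and Applications}, Chapman and Hall/CRC, Chapter 9.

Ma, J., Couturier, D.-L., Heritier, S. and Marschner, I. (2019). Proportional hazards model with partly interval censoring and its penalized likelihood estimation. arXiv:1904.06789.

Murphy, S. A. and van der Vaart, A. W. (1999). Observed information in semi-parametric models. \emph{Bernoulli} 5, 381--412.

Murphy, S. A. and van der Vaart, A. W. (2000). On profile likelihood. \emph{J. Amer. Statist. Assoc.} 95, 449--465.

Pratt, J. W. (1981). Concavity of the log likelihood. \emph{J. Amer. Statist. Assoc.} 76, 103--106.

Schick, A. and Yu, Q. (2000). Consistency of the GMLE with mixed case interval-censored data. \emph{Scand. J. Statist.} 27, 45--55.

Sun, J. (2006). \emph{The Statistical Analysis of Interval-censored Failure Time Data}. Springer.

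van de Geer, S. (2000). \emph{Empirical Processes in M-Estimation}. Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wu, Y. and Halabi, S. (2026). A likelihood ratio testing approach for interval-censored data. arXiv:2606.11439.

Zeng, D., Mao, L. and Lin, D. Y. (2016). Maximum likelihood estimation for semiparametric transformation models with interval-censored data. \emph{Biometrika} 103, 253--271. Numbering as in arXiv:1602.02184.

Zhang, Y., Hua, L. and Huang, J. (2010). A spline-based semiparametric maximum likelihood estimation method for the Cox model with interval-censored data. \emph{Scand. J. Statist.} 37, 338--354.\par}

\end{document}
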